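\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\usepackage[margin=1in]{geometry}
\newtheorem{thm}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{prop}{Proposition}
\newcommand{\E}{\mathbb E}
\newcommand{\R}{\mathbb R}
\DeclareMathOperator{\sd}{sd}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\Cov}{Cov}
\DeclareMathOperator{\KL}{KL}

\title{\bf Dimension-Free Error Bounds for Moreau-Yosida Smoothing of
Non-Differentiable Priors}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Proximal Langevin methods replace a non-differentiable prior by its Moreau-Yosida
envelope with parameter $\lambda$. The known bounds on the resulting error are of
order $L^2\lambda$, where $L$ is the Lipschitz constant of the prior potential. For the
total variation prior on $n$ pixels, this is of order $n\lambda$. We determine the
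correct order for priors with local interactions. If the posterior is strongly
log-concave and local on a graph of polynomial growth, the error for any
square-integrable function of $k$ coordinates is $O(\sqrt k\,\lambda)$ standard
deviations for $\lambda\le k^{-1/2}$. This holds uniformly in $n$ and at every
interaction strength, and it extends to all R\'enyi divergences of finite order. For an
arbitrary smooth convex likelihood potential, we prove the order $\sqrt n\,\lambda$. Both
orders are attained. Counterexamples show that the dimension-free bound fails without
strong convexity, on graphs of exponential growth, and in the $L^1$ normalization of
the earlier bounds.
\end{abstract}

\section{Introduction}
Bayesian models in imaging and sparse regression often use priors whose potential has
kinks, such as the total variation (TV) prior \cite{ROF} and the Laplace prior
\cite{PC}. A standard way to run gradient-based Markov chain Monte Carlo on such a model
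is to replace the prior potential $g$ by its Moreau-Yosida envelope (MYE) $g^\lambda$
\cite{Per,DMP}. One then samples from a smoothed posterior $\pi^\lambda$ in place of
the posterior $\pi$. The step size of the Langevin algorithm must be $O(\lambda)$, so it
matters how large $\lambda$ can be before $\pi^\lambda$ becomes inaccurate.

For convex and $L$-Lipschitz $g$, Durmus, Moulines and Pereyra
\cite[Proposition 3.1]{DMP} bound the total variation distance between $\pi$ and
$\pi^\lambda$ by $L^2\lambda$. Goldman, Sell and Singh \cite[Theorem 3]{GSS} extend this
to expectations of all integrable functions. For $m$-strongly convex potentials, Xin and
Zhang \cite[Proposition 5.9]{XZ1} prove $\sqrt m\,W_2(\pi^\lambda,\pi)\le L^2\lambda/4$,
and they improve the analysis of the discretization error in \cite{XZ2,XZ3}. For the TV
and Laplace priors in dimension $n$, however, $L^2$ is of order $n$. Each of these
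smoothing bounds then requires $\lambda=O(1/n)$, even to estimate one pixel. In imaging
practice $\lambda$ is chosen from the noise level, with no reference to $n$
\cite{DMP,GSS}.

Dimension-free bounds for marginals are known for related problems. The closest is due
to Flock, Liu, Dong and Tong \cite{FLDT}, who smooth the TV prior termwise by
$\sqrt{t^2+\varepsilon}$ and bound the $W_1$ error of block marginals. They assume block
diagonal dominance, and a prior weight that is at most of order $\sqrt\varepsilon$
relative to the noise precision. Cui, Liu and Tong \cite{CLT} bound marginal errors by
errors in the score. Chen, Cheng, Niles-Weed and Weare \cite{CCNW} and Lacker and Zhou
\cite{LZ} show that the discretization bias of the Langevin algorithm delocalizes for
sparse potentials with Lipschitz gradient. Perturbations of finite spin systems under
strong spatial mixing are studied in \cite{LSZ}. The MYE raises two further
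difficulties. The gradient of $g$ is discontinuous, and the envelope of a local prior
is in general not local, so $\pi^\lambda$ does not inherit the Markov property of $\pi$.

\subsection{Contributions}
\begin{itemize}
\item For strongly log-concave local posteriors, Theorem \ref{thm:local} replaces the
order $n\lambda$ by $\sqrt{|S|}\,\lambda$ for functions of the coordinates in a set $S$.
No weak-interaction condition is needed.
\item Theorem \ref{thm:global} gives the order $\sqrt n\,\lambda$ when only the prior is
local. The likelihood potential may be dense and need not be strongly convex. This covers
the TV deblurring model of \cite{GSS}.
\item We show that both orders are attained. Proposition \ref{prop:tree} also disproves
three natural strengthenings of Theorem \ref{thm:local}. In particular, one cannot
simply replace $L^2$ by a multiple of $|S|$ in the inequality of \cite{GSS}.
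\end{itemize}

Section \ref{sec:mye} recalls the known bound and introduces local priors. Section
\ref{sec:bounds} states the new bounds, and Section \ref{sec:ex} gives applications and
lower bounds. Sections \ref{sec:disc} and \ref{sec:concl} discuss the results and
conclude. The proofs are in Supplementary Material \ref{app}.

\subsection{Frequently Used Notation}
We write $\pi\propto e^{-U}$ with $U=F+g$, where $g:\R^n\to\R$ is the potential to be
smoothed and $F:\R^n\to\R$ contains the likelihood and any remaining terms. The
coordinates are grouped into a set $V$ of $N$ sites, so that $x=(x_i)_{i\in V}$, where
each $x_i$ may be a vector. The marginal of $x_S=(x_i)_{i\in S}$ is $\pi_S$, and
$\pi_{B|y}$ is the law of $x_B$ given $x_{V\setminus B}=y$. The vector $ae_i$ equals $a$
at site $i$ and zero elsewhere, and
\[
D_i^ah(x)=h(x+ae_i)-h(x).
\]
Given a graph $G$ on $V$, we write $i\sim j$ for adjacency and $S_k$ for the set of sites
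within distance $k$ of $S$. The Euclidean norm is $\|\cdot\|$.

For a probability measure $\mu$, we write $\mu(f)=\E_\mu f$ and denote the standard
deviation by $\sd_\mu f$. We set $\|f\|_{p,\mu}=\mu(|f|^p)^{1/p}$ for real $p\neq0$, and
$\|f\|_{0,\mu}=\exp\mu(\log|f|)$. The class $\mathcal P_B$ consists of the Borel
functions of $x_B$ that lie between two positive constants. A function $h$ is
\emph{$\sigma$-sub-Gaussian} under $\mu$ if
$\log\mu(e^{t(h-\mu(h))})\le\sigma^2t^2/2$ for all $t\in\R$.

\section{The Moreau-Yosida Envelope of a Local Prior}\label{sec:mye}

\subsection{The envelope}
For $\lambda>0$, the MYE, the gap and the smoothed posterior are
\[
g^\lambda(x)=\inf_z\Big[g(z)+\frac{\|x-z\|^2}{2\lambda}\Big],\qquad
\delta=g-g^\lambda,\qquad
\pi^\lambda\propto e^{-F-g^\lambda}\propto e^{\delta}\pi .
\]
Our starting point is the following result.

\begin{thm}[{\cite[Theorem 3]{GSS}}]\label{thm:old}
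If $g$ is convex and $L$-Lipschitz and $F$ is differentiable, then every integrable $f$
satisfies
\[
|\E_{\pi^\lambda}f-\E_\pi f|\le(e^{L^2\lambda}-1)\min\{\E_\pi|f|,\E_{\pi^\lambda}|f|\}.
\]
\end{thm}

Its proof uses the range of the gap, $0\le\delta\le L^2\lambda/2$. We will use instead
how little the gap changes when one site changes.

\subsection{Local priors}
Call $h$ \emph{local} on $G$ if $D_i^aD_j^bh\equiv0$ for all $a,b$ whenever $i,j$ are
distinct and not adjacent. Any sum of functions that each depend on one clique of $G$
is local. Our assumption on the prior is the following.
\begin{enumerate}
\item[(H1)] $g$ is local on $G$, and $|D_i^ag|\le L_0\|a\|$ for all $i,a$ and some
$L_0>0$.
\end{enumerate}
Under (H1), $g$ is Lipschitz with constant $\sqrt N L_0$, and this order is attained by
the Laplace and TV priors.

\begin{lemma}\label{lem:gap}
Assume (H1), and let all degrees of $G$ be at most $\Delta$. Then
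$0\le\delta\le NL_0^2\lambda/2$, and
\[
|D_i^a\delta|\le 2(\Delta+1)L_0^2\lambda\qquad\text{for all } i,a.
\]
\end{lemma}
\begin{proof}See Supplementary Material \ref{pf:gap}.\end{proof}

Since $\delta$ is bounded, $\pi$ and $\pi^\lambda$ have the same integrable functions.

\section{Error Bounds for the Smoothed Posterior}\label{sec:bounds}

\subsection{Functions of a subset of the coordinates}
We first suppose that the whole posterior is local.
\begin{enumerate}
\item[(H2)] $F$ is local on $G$, and $|D_i^aD_j^bF|\le\beta\|a\|\|b\|$ whenever $i\sim j$.
For some $m>0$, the function $U-m\|x\|^2/2$ is convex.
\end{enumerate}
For twice continuously differentiable $F$, the constant $\beta$ is a bound on the
off-diagonal blocks of the Hessian. We do not require $g$ itself to be convex. Let
$\Delta\ge1$ bound the degrees of $G$, and put
\[
\kappa=\frac{\max\{6\Delta\beta,\,144\Delta^2L_0^2\}}{m},\qquad
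\tau=(m\kappa)^{-1/2},\qquad
\theta=1+\frac{3}{4\kappa(\kappa+2)} .
\]

\begin{thm}\label{thm:local}
Assume (H1) and (H2). For $\lambda>0$ and nonempty $S\subseteq V$, let
\[
R_S=96(\kappa+2)(\Delta+1)^2L_0^4\lambda^2\sum_{k\ge0}\theta^{-k}|S_k| .
\]
Then every square-integrable function $f$ of $x_S$ satisfies
\begin{equation}\label{eq:main}
|\E_{\pi^\lambda}f-\E_\pi f|\le(e^{2R_S}-1)^{1/2}\min\{\sd_\pi f,\ \sd_{\pi^\lambda}f\}.
\end{equation}
Moreover, for every $p>1$ and every Borel function $f$ of $x_S$,
\begin{equation}\label{eq:Lp}
\E_{\pi^\lambda}|f|\le e^{R_S/(p-1)}\|f\|_{p,\pi},\qquad
\E_{\pi}|f|\le e^{R_S/(p-1)}\|f\|_{p,\pi^\lambda}.
\end{equation}
In particular, if every ball of radius $k$ in $G$ has at most $c_0(k+1)^d$ sites, then
\[
R_S\le C\,|S|\,L_0^4\lambda^2,
\]
where $C$ depends only on $\kappa,\Delta,c_0,d$.
\end{thm}
\begin{proof}See Supplementary Material \ref{pf:local}.\end{proof}

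By duality, \eqref{eq:Lp} says that the R\'enyi divergence of any order $q\in(1,\infty)$
between $\pi^\lambda_S$ and $\pi_S$ is at most $qR_S$, in both directions. Letting
$q\downarrow1$ and applying the inequalities of Pinsker and Talagrand gives
\begin{equation}\label{eq:cor}
\KL(\pi^\lambda_S\|\pi_S)\le R_S,\quad
\sup_A|\pi^\lambda_S(A)-\pi_S(A)|\le\sqrt{R_S/2},\quad
W_2(\pi^\lambda_S,\pi_S)\le\sqrt{2R_S/m}.
\end{equation}
On graphs of polynomial growth, the last two bounds are $O(\lambda)$ for one site and
$O(\sqrt N\lambda)$ for $S=V$. Those of \cite{DMP,XZ1} are of order $N\lambda$.

The proof bounds the error on a set $B$ by a term of order $|B|\lambda^2$ plus
$\theta^{-1}$ times the error on the neighborhood $B_1$. The idea of such a hierarchy is
taken from \cite{LZ}, where it is obtained for relative entropy from a Fokker-Planck
equation. Here it comes from two properties of the unsmoothed posterior $\pi$, so the
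non-locality of $g^\lambda$ does no harm. The first is a bounded differences inequality.
Say that a Borel function $h$ of $x_B$ has \emph{increments} $c\in[0,\infty)^B$ if
\[
|D_i^bh|\le c_i\,(1+\|b\|/\tau)\qquad\text{for all } i\in B \text{ and all } b.
\]

\begin{lemma}\label{lem:conc}
Assume (H1) and (H2). For every nonempty $B\subseteq V$ and every $y$, a function with
increments $c$ is $\sqrt{6(\kappa+2)}\,\|c\|$-sub-Gaussian under $\pi_{B|y}$.
\end{lemma}
\begin{proof}See Supplementary Material \ref{pf:conc}.\end{proof}

To prove this, we condition on a noisy observation of $x$ in order to make the
interactions weak, a device from \cite{BB,CE}. Concentration then follows from a
Dobrushin-type contraction, as in \cite{Kul}.

The second property is that conditioning across a boundary is hypercontractive, with
a gain that does not depend on the size of the boundary.

\begin{lemma}\label{lem:hyper}
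Assume (H1) and (H2). Let $\emptyset\ne B\subsetneq V$, $\phi\in\mathcal P_B$ and
$p\in\R\setminus\{1\}$. Put
\[
s=\frac{1+p}{2},\qquad p_+=1+\theta(p-1),\qquad \phi_+(y)=\|\phi\|_{s,\pi_{B|y}}.
\]
Then $\phi_+\in\mathcal P_{B_1}$ and
$(p-1)\log\big(\|\phi_+\|_{p_+,\pi}/\|\phi\|_{p,\pi}\big)\le0$.
\end{lemma}
\begin{proof}See Supplementary Material \ref{pf:hyper}.\end{proof}

Its proof combines a Harnack inequality of the kind introduced by Wang \cite{Wang} with
the hypercontractivity theorem of Bobkov, Gentil and Ledoux \cite{BGL}.

\subsection{General convex likelihood potentials}
We now drop (H2). In the next theorem the sites are scalar, so $N=n$, and the graph
describes the prior only.

\begin{thm}\label{thm:global}
Let $g$ be convex and satisfy (H1) on a graph with chromatic number $\chi$. Let $F$ be
convex and differentiable, with $\partial_iF$ being $\beta_0$-Lipschitz in $x_i$ for each
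$i$, and let $e^{-U}$ be integrable. For $\lambda>0$ put
\[
R=64\,\chi\, n\,L_0^3\big(L_0+\sqrt{\beta_0}\big)\lambda^2 .
\]
Then $r=d\pi^\lambda/d\pi$ satisfies $\E_\pi r^2\le e^R$ and
$\E_{\pi^\lambda}r^{-2}\le e^R$, and every square-integrable $f$ satisfies
\[
|\E_{\pi^\lambda}f-\E_\pi f|\le(e^{R}-1)^{1/2}\min\{\sd_\pi f,\ \sd_{\pi^\lambda}f\}.
\]
\end{thm}
\begin{proof}See Supplementary Material \ref{pf:global}.\end{proof}

The proof adapts Maurey's use of the Pr\'ekopa-Leindler inequality \cite{Mau}. Note that
$1/r$ is the weight used in importance sampling from $\pi^\lambda$ \cite{SVC}. Its
variance therefore stays bounded when $\lambda$ is of order $n^{-1/2}$.

\section{Examples}\label{sec:ex}
For the lower bounds we write
$\mathcal E(f)=|\E_{\pi^\lambda}f-\E_\pi f|/\sd_\pi f$.

\subsection{Image denoising and deblurring}\label{ex:tv}
Let $g$ be $\alpha$ times the isotropic or anisotropic total variation of an image with
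$n$ pixels, defined by forward differences within the image. Let
$F(x)=\|Hx-y_{\rm obs}\|^2/(2\sigma_0^2)$. Then (H1) holds with $L_0=4\alpha$ on the
triangular lattice, for which $\chi\le3$.

Suppose that $H$ is a convolution with a fixed finite kernel, and that its smallest
singular value is bounded below uniformly in $n$. Denoising, $H=I$, is the simplest case.
Joining all pixels within a fixed distance gives a graph of quadratic growth on which
(H1) and (H2) hold. By \eqref{eq:cor}, the posterior mean of every pixel and the
probability of every event concerning a fixed number of pixels are accurate to
$O(\lambda)$. The constant depends on neither $n$ nor $y_{\rm obs}$, and $\alpha$ may be
arbitrarily large. The same holds for any finite kernel if $F$ includes a fixed
Tikhonov term.

The $5\times5$ uniform blur of \cite{GSS} has no such lower bound on its singular values.
Theorem \ref{thm:global} still applies, with $\beta_0=\max_i\|He_i\|^2/\sigma_0^2$, so
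$\lambda$ of order $n^{-1/2}$ suffices for all test functions. Also, the law of $Hx$ under
$\pi$ is $\sigma_0^{-2}$-strongly log-concave on the range of $H$, by Pr\'ekopa's
theorem. Since $\KL(\pi^\lambda\|\pi)\le\log\E_\pi r^2\le R$, Talagrand's inequality gives
\[
n^{-1/2}\big\|H(\E_{\pi^\lambda}x-\E_\pi x)\big\|\le\sigma_0\sqrt{2R/n}=O(\lambda)
\]
uniformly in $n$.

\subsection{Sparse regression and block priors}\label{ex:block}
The Laplace prior $g=\alpha\|x\|_1$ has $\chi=1$ and $L_0=\alpha$. Theorem
\ref{thm:global} therefore applies to linear and logistic regression with any design
matrix. The design enters only through its largest column norm.

To see that the dependence on $\chi$, $n$ and $\lambda$ is optimal, split the coordinates
into blocks $J$ of size $\chi$ and take
\[
g(x)=\sum_J\Big(\sum_{i\in J}x_i\Big)_+,\qquad
F(x)=\frac12\|x\|^2-\frac12\sum_ix_i .
\]
Here $L_0=\beta_0=1$, so $R=128\chi n\lambda^2$. Under $\pi$ the block sums are
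independent and symmetric. As $\lambda\to0$, the function $\delta/\lambda$ converges
boundedly almost everywhere to $\chi/2$ times the number of positive block sums. Hence
\[
\mathcal E(r)^2=\Var_\pi r=(1+o(1))\,\chi n\lambda^2/16 .
\]
When $\chi=n$ the error is of order $n\lambda$. So some structural assumption on the
prior is needed to improve the order in Theorem \ref{thm:old}.

\subsection{Autoregressions on trees}
Let $V$ be the complete $b$-ary tree of depth $k$ with root $o$. Each site carries
$x_v=(u_v,z_v)\in\R^2$. For $0<\varrho\le1$, set
\[
g(x)=\sum_v(u_v)_+,\qquad
F(x)=\frac12\sum_vu_v^2+\frac12\sum_v\Big(z_v-u_v-\varrho\sum_{w\text{ child of }v}z_w\Big)^2 .
\]
Join parents to children, and siblings to each other. Both functions are then local,
with $\Delta=2b$, $L_0=1$ and $\beta=\sqrt2$, and both are convex. The map that sums over
children has norm at most $\sqrt b$, and
$\|u\|^2+\|w-u\|^2\ge(\|u\|^2+\|w\|^2)/3$. So if $\varrho\sqrt b<1$, then (H2) holds with
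$m=(1-\varrho\sqrt b)^2/3$, whatever the depth.

\begin{prop}\label{prop:tree}
There are absolute constants $c,\lambda_0>0$ such that the following hold for every
depth $k$ and every $\lambda\le\lambda_0$.
\begin{enumerate}[(i)]
\item For every nonempty $S$, some function $f$ of $x_S$ has
$\mathcal E(f)\ge(e^{c|S|\lambda^2}-1)^{1/2}$.
\item If $(b,\varrho)=(1,1)$, then $\mathcal E(z_o)\ge c\sqrt N\lambda$.
\item If $(b,\varrho)=(2,2/3)$, then $\mathcal E(z_o)\ge c\,(4/3)^k\lambda$.
\item If $(b,\varrho)=(1,1/2)$, then, with $f$ ranging over functions of $z_o$ alone,
\[
\sup_f\frac{|\E_{\pi^\lambda}f-\E_\pi f|}{\E_\pi|f|}\ge\tanh(N\lambda/4).
\]
\end{enumerate}
\end{prop}
\begin{proof}See Supplementary Material \ref{pf:tree}.\end{proof}

\section{Discussion}\label{sec:disc}
The strongest statement one might hope for is Theorem \ref{thm:old} with $L^2$ replaced
by a multiple of $|S|$, for every convex local model of bounded degree. Proposition
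\ref{prop:tree} shows that this is false in three separate ways.

\emph{Normalization:} In part (iv), all assumptions of Theorem \ref{thm:local} hold
uniformly in $N$ on a path. Yet the error relative to $\E_\pi|f|$ is at least of order
$\min\{1,N\lambda\}$ for functions of one coordinate. The restriction $p>1$ in
\eqref{eq:Lp} is thus necessary. With the standard deviation as normalization, part (i)
matches \eqref{eq:main} up to the constant in the exponent.

\emph{Strong convexity:} In part (ii), the model is convex and local on a path, but not
strongly convex uniformly in $N$. A single coordinate then has an error as large as
Theorem \ref{thm:global} allows. We do not know whether single pixels have $O(\lambda)$
error for the particular uniform blur of Section \ref{ex:tv}.

\emph{Growth of the graph:} In part (iii), $\Delta$, $\beta$, $L_0$ and $m$ are fixed, but
the graph grows exponentially and the error at the root is unbounded. Conversely, any
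uniform subexponential bound on the growth gives $R_S=O(|S|\lambda^2)$ in Theorem
\ref{thm:local}.

\emph{Constants and scope:} The constants are explicit but large, and we do not claim that
the dependence on $\kappa$ is optimal. The bounds concern smoothing only, so the
discretization bias of a sampler has to be added. The proof of Theorem \ref{thm:local}
uses the MYE only through Lemma \ref{lem:gap}. It therefore applies to any other smoothing
whose gap has small bounded differences.

\section{Conclusion}\label{sec:concl}
For local priors, the error of Moreau-Yosida smoothing grows like the square root of the
dimension and not linearly. If the posterior is also strongly log-concave and local on a
lattice, the relevant dimension is the number of coordinates that the test function
depends on. In that case $\lambda$ can be chosen independently of the size of the model
for all local posterior summaries.

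\begin{thebibliography}{99}
\bibitem{BB} R.~Bauerschmidt and T.~Bodineau. A very simple proof of the LSI for high
temperature spin systems. \emph{J. Funct. Anal.} 276 (2019).
\bibitem{BGL} S.~G. Bobkov, I.~Gentil and M.~Ledoux. Hypercontractivity of
Hamilton-Jacobi equations. \emph{J. Math. Pures Appl.} 80 (2001), 669--696.
\bibitem{BoL} S.~G. Bobkov and M.~Ledoux. From Brunn-Minkowski to Brascamp-Lieb and to
logarithmic Sobolev inequalities. \emph{Geom. Funct. Anal.} 10 (2000).
\bibitem{BrL} H.~J. Brascamp and E.~H. Lieb. On extensions of the Brunn-Minkowski and
Pr\'ekopa-Leindler theorems. \emph{J. Funct. Anal.} 22 (1976).
\bibitem{CCNW} Y.~Chen, X.~Cheng, J.~Niles-Weed and J.~Weare. Convergence of unadjusted
Langevin in high dimensions: delocalization of bias. arXiv:2408.13115.
\bibitem{CE} Y.~Chen and R.~Eldan. Localization schemes: a framework for proving mixing
bounds for Markov chains. \emph{FOCS} (2022).
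\bibitem{CLT} T.~Cui, S.~Liu and X.~T. Tong. Stein's method for marginals on large
graphical models. arXiv:2410.11771.
\bibitem{DMP} A.~Durmus, E.~Moulines and M.~Pereyra. Efficient Bayesian computation by
proximal Markov chain Monte Carlo: when Langevin meets Moreau. \emph{SIAM J. Imaging
Sci.} 11 (2018).
\bibitem{FLDT} R.~Flock, S.~Liu, Y.~Dong and X.~T. Tong. Local MALA-within-Gibbs for
Bayesian image deblurring with total variation prior. arXiv:2409.09810.
\bibitem{GSS} J.~V. Goldman, T.~Sell and S.~S. Singh. Gradient-based Markov chain Monte
Carlo for Bayesian inference with non-differentiable priors. \emph{J. Amer. Statist.
Assoc.} 117 (2022). arXiv:2103.09017.
\bibitem{Kul} C.~K\"ulske. Concentration inequalities for functions of Gibbs fields with
application to diffraction and random Gibbs measures. \emph{Comm. Math. Phys.} 239 (2003).
\bibitem{LZ} D.~Lacker and F.~Zhou. A hierarchical entropy method for the delocalization
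of bias in high-dimensional Langevin Monte Carlo. arXiv:2509.08619.
\bibitem{LSZ} N.~Lin, A.~Smith and Y.~Q. Zhao. Second-order perturbation bounds for Gibbs
samplers under strong spatial mixing. arXiv:2609.13495.
\bibitem{Mau} B.~Maurey. Some deviation inequalities. \emph{Geom. Funct. Anal.} 1 (1991).
\bibitem{PC} T.~Park and G.~Casella. The Bayesian lasso. \emph{J. Amer. Statist. Assoc.}
103 (2008).
\bibitem{Per} M.~Pereyra. Proximal Markov chain Monte Carlo algorithms. \emph{Stat.
Comput.} 26 (2016).
\bibitem{ROF} L.~I. Rudin, S.~Osher and E.~Fatemi. Nonlinear total variation based noise
removal algorithms. \emph{Physica D} 60 (1992).
\bibitem{SVC} A.~Shukla, D.~Vats and E.~C. Chi. MCMC importance sampling via
Moreau-Yosida envelopes. arXiv:2501.02228.
\bibitem{Wang} F.-Y. Wang. Logarithmic Sobolev inequalities on noncompact Riemannian
manifolds. \emph{Probab. Theory Related Fields} 109 (1997).
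\bibitem{XZ1} Y.~Xin and Z.~Zhang. Active-trace complexity bounds for Moreau-Yosida
unadjusted Langevin sampling. arXiv:2608.13467.
\bibitem{XZ2} Y.~Xin and Z.~Zhang. Poisson-corrector complexity bounds for Moreau-Yosida
unadjusted Langevin sampling. arXiv:2609.12594.
\bibitem{XZ3} Y.~Xin and Z.~Zhang. Near-linear accuracy bounds for Moreau-Yosida
unadjusted Langevin sampling. arXiv:2609.40193.
\end{thebibliography}

\appendix
\section{Supplementary Material - Proofs}\label{app}

\subsection{Standard facts and a change of measure}
A measure $\mu\propto e^{-W}$ is \emph{$m$-strongly log-concave} if $W-m\|x\|^2/2$ is
convex. We use the following known facts.
\begin{enumerate}
\item[(F1)] Marginals and conditionals of such a $\mu$ are $m$-strongly log-concave
\cite{BrL}. Moreover, $\mu$ satisfies the logarithmic Sobolev inequality
$m\,\mathrm{Ent}_\mu(u^2)\le2\mu(\|\nabla u\|^2)$ and Talagrand's inequality
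$mW_2^2(\nu,\mu)\le2\KL(\nu\|\mu)$, and every $1$-Lipschitz function is
$m^{-1/2}$-sub-Gaussian under $\mu$ \cite{BoL}.
\item[(F2)] \cite[Theorem 2.1]{BGL} Let $\mu$ have a density and satisfy this logarithmic
Sobolev inequality. Let $M$ be bounded and measurable, $t>0$, and
$Q_tM(y')=\inf_y[M(y)+\|y-y'\|^2/(2t)]$. Then
$\|e^{Q_tM}\|_{a+mt,\mu}\le\|e^M\|_{a,\mu}$ for every $a\in\R$.
\item[(F3)] A $\sigma$-sub-Gaussian function has standard deviation at most $\sigma$. A
function with values in $[0,c]$ is $c/2$-sub-Gaussian. The sum of a
$\sigma_1$-sub-Gaussian and a $\sigma_2$-sub-Gaussian function is
$(\sigma_1+\sigma_2)$-sub-Gaussian.
\item[(F4)] (Pr\'ekopa-Leindler) If $u_1,u_2,u_3\ge0$ are measurable and
$u_1(y)u_2(x)\le u_3((x+y)/2)^2$ for all $x,y$, then $\int u_1\int u_2\le(\int u_3)^2$.
\end{enumerate}

\begin{lemma}\label{lem:change}
Let $h$ be $\sigma$-sub-Gaussian under $\mu$, and let $\nu\propto e^h\mu$. For all
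$p,s\in\R$ and every measurable $\phi$ lying between two positive constants,
\[
(p-s)\log\frac{\|\phi\|_{s,\nu}}{\|\phi\|_{p,\mu}}\le2\sigma^2 .
\]
\end{lemma}
\begin{proof}
Put $\Lambda(t)=\log\mu(e^{t(h-\mu(h))})$ and $r=d\nu/d\mu$. The function $\Lambda$ is
convex and nonnegative, with $\Lambda(0)=\Lambda'(0)=0$. Hence
\[
0\le t\Lambda'(t)-\Lambda(t)\le\Lambda(2t)-2\Lambda(t)\le2\sigma^2t^2 .
\]
So $\Lambda(t)/t$, extended by $0$ at $t=0$, is $2\sigma^2$-Lipschitz. Since
$\log\|r\|_{q,\mu}=\Lambda(q)/q-\Lambda(1)$, we get
$\big|\log\|r\|_{q,\mu}\big|\le2\sigma^2|q-1|$ for all real $q$.

Let $s=1$ and $p\notin\{0,1\}$, and put $q=p/(p-1)$, so that $|q-1|=1/|p-1|$. H\"older's
inequality gives $\nu(\phi)\le\|\phi\|_{p,\mu}\|r\|_{q,\mu}$ if $p>1$. The reverse
H\"older inequality gives the opposite inequality if $p<1$. In both cases the claim
follows. For general $s\ne0$, the left side is unchanged when $(\phi,p,s)$ is replaced by
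$(\phi^s,p/s,1)$. The remaining cases follow by continuity in $p$ and $s$.
\end{proof}

We also record a consequence of (H1) and (H2). For $i\sim j$ we have
$|D_i^aD_j^bU|\le\|a\|(2L_0+\beta\|b\|)$. The definition of $\tau$ gives
$2L_0\le1/(6\Delta\tau)$ and $\beta\le1/(6\Delta\tau^2)$. Therefore
\begin{equation}\label{eq:mixed}
|D_i^aD_j^bU|\le\frac{\|a\|}{6\Delta\tau}\Big(1+\frac{\|b\|}{\tau}\Big)\mathbf 1_{i\sim j}
\qquad(i\ne j).
\end{equation}

\subsection{Proof of Lemma \ref{lem:gap}}\label{pf:gap}
By definition,
\begin{equation}\label{eq:gap}
\delta(x)=\sup_w\Big[g(x)-g(x-w)-\frac{\|w\|^2}{2\lambda}\Big].
\end{equation}
Taking $w=0$ gives $\delta\ge0$. The bracket is at most
$\sum_j(L_0\|w_j\|-\|w_j\|^2/(2\lambda))\le NL_0^2\lambda/2$.

Suppose that $\|w_j\|=t>t_0:=\lambda L_0$. Shrinking $w_j$ to length $t_0$ changes the
bracket by at least $-L_0(t-t_0)+(t^2-t_0^2)/(2\lambda)\ge0$. So the supremum may be
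restricted to those $w$ with $\|w_j\|\le\lambda L_0$ for all $j$. This set does not depend
on $x$.

For such $w$, changing one site at a time gives
$g(x)-g(x-w)=\sum_jD_j^{w_j}g(x-w^{(j)})$, with vectors $w^{(j)}$ that do not depend on
$x$. Apply $D_i^a$ to this sum. By locality, only the terms with $j=i$ or $j\sim i$
remain, and each has absolute value at most $2L_0\|w_j\|\le2L_0^2\lambda$. Thus the
bracket changes by at most $2(\Delta+1)L_0^2\lambda$, and so does its supremum.\qed

\subsection{Proof of Lemma \ref{lem:conc}}\label{pf:conc}
Write $\mu=\pi_{B|y}$. In this proof $x$ denotes $x_B$, and all sites lie in $B$.

\emph{Step 1: one site.} Let $\rho$ be $\tau^{-2}$-strongly log-concave, and suppose that
$|u(a)-u(a')|\le c(1+\|a-a'\|/\tau)$ for all $a,a'$. The function
$u_1(a)=\inf_{a'}[u(a')+c\|a-a'\|/\tau]$ is $c/\tau$-Lipschitz, and $0\le u-u_1\le c$. By
(F1) and (F3), $u$ is $3c/2$-sub-Gaussian under $\rho$.

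\emph{Step 2: the localized measure.} Fix $z$, and let
$\mu_z\propto e^{-\|x-z\|^2/(2\tau^2)}\mu$. This measure and its conditionals are
$\tau^{-2}$-strongly log-concave. Let $P_i$ be the conditional expectation under $\mu_z$
given all sites except $i$. We claim that if $h$ has increments $c$, then $P_ih$ has
increments
\[
c'_i=0,\qquad c'_j=c_j+\frac{c_i}{4\Delta}\mathbf 1_{i\sim j}\quad(j\ne i).
\]
Let $j\neq i$, and let $\rho_0$ and $\rho_1$ be the conditional laws of site $i$ at $x$
and at $x+be_j$. Regarding functions as functions of $x_i$ alone, we have
\[
D_j^bP_ih(x)=\rho_1(D_j^bh)+\big(\rho_1(h)-\rho_0(h)\big).
\]
The first term has absolute value at most $c_j(1+\|b\|/\tau)$. For the second, note that
$\rho_1\propto e^{-W}\rho_0$ with $W=D_j^bU$. For $t\in[0,1]$, the measure
$\rho_t\propto e^{-tW}\rho_0$ is $\tau^{-2}$-strongly log-concave, because its potential
is a convex combination of those of $\rho_0$ and $\rho_1$. By \eqref{eq:mixed} and (F1),
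$\sd_{\rho_t}W\le(1+\|b\|/\tau)\mathbf 1_{i\sim j}/(6\Delta)$. By Step 1,
$\sd_{\rho_t}h\le3c_i/2$. Hence
\[
\Big|\frac{d}{dt}\rho_t(h)\Big|=|\Cov_{\rho_t}(h,W)|
\le\frac{c_i}{4\Delta}\Big(1+\frac{\|b\|}{\tau}\Big)\mathbf 1_{i\sim j},
\]
which proves the claim.

Now choose $i$ with $c_i$ maximal. Then
\[
\|c'\|^2\le\|c\|^2-c_i^2+\Delta\Big(\frac{c_i^2}{2\Delta}+\frac{c_i^2}{16\Delta^2}\Big)
\le\|c\|^2-\frac{7}{16}c_i^2 .
\]
By Step 1, $P_i(e^h)\le\exp(P_ih+9c_i^2/8)$. Consequently
\[
\log\mu_z(e^h)\le\log\mu_z(e^{P_ih})+\tfrac{18}{7}\big(\|c\|^2-\|c'\|^2\big).
\]
Repeating this step gives functions $h_k$ with mean $\mu_z(h)$ and increments $c^{(k)}$.
Since $c_i^2\ge\|c\|^2/|B|$ at every step, $c^{(k)}\to0$. Moreover,
\[
|h_k(x)-\mu_z(h)|\le\sum_jc_j^{(k)}\Big(1+\frac{\|x_j\|+\mu_z(\|x_j\|)}{\tau}\Big),
\]
so $\mu_z(e^{h_k})\to e^{\mu_z(h)}$ by dominated convergence. Summing the steps gives
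$\log\mu_z(e^{h-\mu_z(h)})\le\frac{18}{7}\|c\|^2$. Applying this to $th$ for $t\in\R$
shows that $h$ is $\sqrt6\|c\|$-sub-Gaussian under $\mu_z$.

\emph{Step 3: removing the localization.} Let $X\sim\mu$ and $Z=X+\tau\xi$, where $\xi$ is
an independent standard Gaussian vector. The law of $X$ given $Z=z$ is $\mu_z$. Put
$\bar h(z)=\mu_z(h)$. For every unit vector $w$, Step 2 and (F1) give
\[
|w\cdot\nabla\bar h(z)|=\tau^{-2}|\Cov_{\mu_z}(h,w\cdot x)|\le\sqrt6\,\|c\|/\tau .
\]
We now use Step 2 conditionally on $Z$, then (F1) for $\xi$ conditionally on $X$, and
finally (F1) for $X$. This gives
\[
\log\E e^{t(h(X)-\mu(h))}
\le\frac{t^2}{2}\Big(6\|c\|^2+\Big(\tau^2+\frac1m\Big)\frac{6\|c\|^2}{\tau^2}\Big)
=\frac{t^2}{2}\,6(\kappa+2)\|c\|^2 ,
\]
because $\kappa=1/(m\tau^2)$.\qed

\subsection{Proof of Lemma \ref{lem:hyper}}\label{pf:hyper}
If $j\notin B_1$, then $D_j^aU$ does not depend on $x_B$, so $\pi_{B|y}$ does not depend
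on $y_j$. Hence $\phi_+\in\mathcal P_{B_1}$.

Given $y$ and $y'$, we have $\pi_{B|y'}\propto e^{-W}\pi_{B|y}$ with
$W=U(\cdot,y')-U(\cdot,y)$. Pass from $y$ to $y'$ one site at a time and use
\eqref{eq:mixed}. This shows that $W$ has increments
\[
c_i=\frac1{6\Delta\tau}\sum_{j\sim i,\ j\notin B}\|y_j-y_j'\|.
\]
By the Cauchy-Schwarz inequality, $\|c\|^2\le\|y-y'\|^2/(36\tau^2)$. By Lemma
\ref{lem:conc}, $W$ is therefore $\sqrt K\|y-y'\|$-sub-Gaussian under $\pi_{B|y}$, where
$K=m\kappa(\kappa+2)/6$.

Put $M_q(y)=\log\|\phi\|_{q,\pi_{B|y}}$, a bounded measurable function. For $q'<q$, Lemma
\ref{lem:change} gives
\[
M_{q'}(y')\le M_q(y)+\frac{2K}{q-q'}\|y-y'\|^2\qquad\text{for all } y,y'.
\]
In other words, $M_{q'}\le Q_tM_q$ with $t=(q-q')/(4K)$. We use this for
$\{q,q'\}=\{p,s\}$, so that $t=|p-1|/(8K)$ and $mt=(\theta-1)|p-1|$.

By (F1), we may apply (F2) to the marginal $\pi_{V\setminus B}$. Under this marginal,
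$\|e^{M_p}\|_p=\|\phi\|_{p,\pi}$ by Fubini's theorem. If $p>1$, then $s<p$ and
$p_+=p+mt$, so
\[
\|\phi_+\|_{p_+}=\|e^{M_s}\|_{p+mt}\le\|e^{Q_tM_p}\|_{p+mt}\le\|e^{M_p}\|_p .
\]
If $p<1$, then $p<s$ and $p=p_++mt$, so
\[
\|e^{M_p}\|_p\le\|e^{Q_tM_s}\|_{p_++mt}\le\|e^{M_s}\|_{p_+}=\|\phi_+\|_{p_+}.
\]
These are the two cases of the claim.\qed

\subsection{Proof of Theorem \ref{thm:local}}\label{pf:local}
Write $\nu=\pi^\lambda$. For nonempty $B\subseteq V$, define
\[
\mathcal R(B)=\sup\Big\{(p-1)\log\frac{\nu(\phi)}{\|\phi\|_{p,\pi}}:\
\phi\in\mathcal P_B,\ p\in\R\setminus\{1\}\Big\}.
\]
We have $\nu_{B|y}\propto e^{\delta(\cdot,y)}\pi_{B|y}$. By Lemmas \ref{lem:gap} and
\ref{lem:conc}, $\delta(\cdot,y)$ is $\sigma_B$-sub-Gaussian under $\pi_{B|y}$, where
\[
\sigma_B^2=24(\kappa+2)(\Delta+1)^2L_0^4\lambda^2|B| .
\]
In particular, Lemma \ref{lem:change} gives
$0\le\mathcal R(B)\le\mathcal R(V)\le2\sigma_V^2<\infty$. We claim that
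\begin{equation}\label{eq:rec}
\mathcal R(B)\le4\sigma_B^2+\theta^{-1}\mathcal R(B_1).
\end{equation}
For $B=V$ this has just been shown. Otherwise, take $\phi\in\mathcal P_B$ and $p\ne1$, and
define $s,p_+,\phi_+$ as in Lemma \ref{lem:hyper}. Lemma \ref{lem:change}, applied to the
conditional measures, gives
\[
(s-1)\log\frac{\nu_{B|y}(\phi)}{\phi_+(y)}\le2\sigma_B^2\qquad\text{for every } y.
\]
This compares $\nu_{B|y}(\phi)$ with a constant multiple of $\phi_+(y)$. Integrating the
comparison over $y$ under $\nu$ and using $p-1=2(s-1)$, we obtain the first of the
following three inequalities:
\begin{gather*}
(p-1)\log\frac{\nu(\phi)}{\nu(\phi_+)}\le4\sigma_B^2,\qquad
(p-1)\log\frac{\nu(\phi_+)}{\|\phi_+\|_{p_+,\pi}}\le\frac{\mathcal R(B_1)}{\theta},\\
(p-1)\log\frac{\|\phi_+\|_{p_+,\pi}}{\|\phi\|_{p,\pi}}\le0 .
\end{gather*}
The second holds because $\phi_+\in\mathcal P_{B_1}$ and $p_+-1=\theta(p-1)$. The third is
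Lemma \ref{lem:hyper}. Adding them proves \eqref{eq:rec}. Since $\mathcal R$ is bounded and
$\theta>1$, iteration yields
\[
\mathcal R(S)\le4\sum_{k\ge0}\theta^{-k}\sigma_{S_k}^2=R_S .
\]

Let $p>1$ and $f\in\mathcal P_S$. The pair $(f,p)$ in the definition of $\mathcal R(S)$
gives the first inequality in \eqref{eq:Lp}, and the pair $(f^p,1/p)$ gives the second.
For general $f$, apply these to $\min\{|f|,j\}+1/j$ and let $j\to\infty$.

Next, $r_S=d\nu_S/d\pi_S$ belongs to $\mathcal P_S$. The first inequality in
\eqref{eq:Lp}, with $p=2$ and $f=r_S$, gives $\|r_S\|_{2,\pi}\le e^{R_S}$. Hence
$\Var_\pi r_S\le e^{2R_S}-1$. In the same way $\Var_\nu(1/r_S)\le e^{2R_S}-1$. For every
square-integrable function $f$ of $x_S$,
\begin{equation}\label{eq:cov}
\nu(f)-\pi(f)=\Cov_\pi(f,r_S)=-\Cov_\nu(f,1/r_S),
\end{equation}
so the Cauchy-Schwarz inequality gives \eqref{eq:main}. The last assertion follows from
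$|S_k|\le c_0(k+1)^d|S|$.\qed

\subsection{Proof of Theorem \ref{thm:global}}\label{pf:global}
By \eqref{eq:cov} with $S=V$, it suffices to bound $\pi(r^2)=\pi^\lambda(r)$ and
$\pi^\lambda(r^{-2})=\pi(1/r)$ by $e^R$. Lemma \ref{lem:gap} gives
$r^{\pm1}\le e^{nL_0^2\lambda/2}$. If $16\chi L_0^2\lambda>1$, then
$nL_0^2\lambda/2\le R$ and we are done. So assume $16\chi L_0^2\lambda\le1$, and put
$T=4\chi L_0\lambda$.

\emph{Step 1: a bound on the Bregman divergence.} Let $v(x)$ be the subgradient of $g$ at
$x$ of least norm. It is Borel in $x$, and $\|v(x)\|_\infty\le L_0$. Define
\begin{gather*}
\Gamma(x,w)=g(x+w)-g(x)-v(x)\cdot w,\qquad \eta(x)=\tfrac12\|v(x)\|^2,\\
\zeta_i(x)=g(x+Te_i)+g(x-Te_i)-2g(x),\qquad \Xi=\frac1\chi\sum_i\zeta_i .
\end{gather*}
The function $\Gamma(x,\cdot)$ is convex and nonnegative, and it vanishes at $0$. Let
$I_1,\dots,I_\chi$ be the color classes of a proper coloring of $G$, and let $w_{I}$ be
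the vector that agrees with $w$ on $I$ and is zero elsewhere. By locality,
$\Gamma(x,\cdot)$ is additive over the coordinates in one class. So for
$\|w\|_\infty\le4L_0\lambda$,
\begin{equation}\label{eq:breg}
\Gamma(x,w)\le\frac1\chi\sum_{l=1}^\chi\Gamma(x,\chi w_{I_l})
=\frac1\chi\sum_i\Gamma(x,\chi w_ie_i)\le\Xi(x).
\end{equation}
The last step uses $\Gamma(x,te_i)\le\Gamma(x,Te_i)+\Gamma(x,-Te_i)=\zeta_i(x)$ for
$|t|\le T$.

By \eqref{eq:gap},
$\delta(x)=\sup_w[v(x)\cdot w-\|w\|^2/(2\lambda)-\Gamma(x,-w)]$. Hence
\[
\lambda\eta(x)-\Gamma(x,-\lambda v(x))\le\delta(x)\le\lambda\eta(x).
\]
Convexity gives $4\Gamma(x,-\lambda v)\le\Gamma(x,-4\lambda v)$, so \eqref{eq:breg} implies
\begin{equation}\label{eq:eta}
0\le4\lambda\eta-4\delta\le\Xi .
\end{equation}

\emph{Step 2: exponential moments of the gap.} Given $x,y\in\R^n$, put $z=(x+y)/2$ and
$w=2\lambda(v(x)+v(y))$. By convexity and \eqref{eq:breg},
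\[
2g(z)\le g(x+w)+g(y-w)\le g(x)+g(y)+4\lambda\big(\eta(x)-\eta(y)\big)+\Xi(x)+\Xi(y).
\]
Combining this with \eqref{eq:eta} and the convexity of $F$ gives
\[
\big(4\delta-2\Xi-U\big)(y)+\big(-4\delta-2\Xi-U\big)(x)\le-2U(z).
\]
With $\bar\delta=\delta-\pi(\delta)$, fact (F4) now yields
$\pi(e^{4\bar\delta-2\Xi})\,\pi(e^{-4\bar\delta-2\Xi})\le1$. By Jensen's inequality, each
factor is at least $e^{-2\pi(\Xi)}$. So each factor is at most
$e^{2\pi(\Xi)}\le\pi(e^{2\Xi})$. By the Cauchy-Schwarz inequality,
\[
\pi(e^{\pm2\bar\delta})\le\pi(e^{\pm4\bar\delta-2\Xi})^{1/2}\pi(e^{2\Xi})^{1/2}
\le\pi(e^{2\Xi}).
\]
Since $r=e^{\bar\delta}/\pi(e^{\bar\delta})$ and $\pi(e^{\bar\delta})\ge1$, we conclude that
\[
\pi(r^2)\le\pi(e^{2\Xi}),\qquad
\pi(1/r)=\pi(e^{\bar\delta})\,\pi(e^{-\bar\delta})\le\pi(e^{2\Xi}).
\]

\emph{Step 3: the exponential moment of $\Xi$.} Put $A=L_0+\sqrt{\beta_0}$. Let $\rho$ be
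the conditional density of $x_i$ under $\pi$, given the other coordinates. The assumptions
on $F$ and $g$ give
\[
\frac1{\rho(x_i)}\ge\int_\R e^{-t\,\partial_iF(x)-L_0|t|-\beta_0t^2/2}\,dt
\ge2\int_0^\infty e^{-L_0t-\beta_0t^2/2}\,dt\ge\frac2A .
\]
The second inequality uses $\cosh\ge1$. The third is Jensen's inequality for the
exponential law of rate $A$, under which $\sqrt{\beta_0}\,t-\beta_0t^2/2$ has mean
$\sqrt{\beta_0}/A-\beta_0/A^2\ge0$.

As a function of $x_i$, the potential $g$ is convex, and its second derivative is a
measure of mass at most $2L_0$. The function $\zeta_i$ is the convolution of this measure
with $(T-|\cdot|)_+$. Hence $\int\zeta_i\,dx_i\le2L_0T^2$, and the conditional expectation
of $\zeta_i$ given the other coordinates is at most $AL_0T^2$.

We have $0\le2\zeta_i\le4L_0T\le1$, so $e^{2\zeta_i}\le1+4\zeta_i$. If $i\neq j$ lie in the
same color class, then $\zeta_j$ does not depend on $x_i$. Taking conditional expectations
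one site at a time therefore gives
\[
\pi\Big(\prod_{i\in I_l}e^{2\zeta_i}\Big)\le\exp\big(4AL_0T^2|I_l|\big).
\]
Finally, H\"older's inequality over the $\chi$ classes gives
$\log\pi(e^{2\Xi})\le4AL_0T^2n/\chi=R$.\qed

\subsection{Proof of Proposition \ref{prop:tree}}\label{pf:tree}
Here $\delta=\sum_v\delta_1(u_v)$. The function $\delta_1$ equals $0$ on $(-\infty,0]$,
equals $u-u^2/(2\lambda)$ on $[0,\lambda]$, and equals $\lambda/2$ on $[\lambda,\infty)$.
Let $\mu\propto e^{-u^2/2-u_+}$ and $\mu^\lambda\propto e^{\delta_1}\mu$, and put
$\xi_v=z_v-u_v-\varrho\sum_{w\text{ child of }v}z_w$.

Under both $\pi$ and $\pi^\lambda$, all the $u_v$ and $\xi_v$ are independent, and the
$\xi_v$ are standard Gaussian. The $u_v$ have law $\mu$ under $\pi$ and law $\mu^\lambda$
under $\pi^\lambda$. Writing $|v|$ for the depth of $v$, we have
\[
z_o=\sum_v\varrho^{|v|}(u_v+\xi_v).
\]
As $\lambda\to0$, the ratio $r_1=d\mu^\lambda/d\mu$ satisfies
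\[
\frac{r_1-1}{\lambda}\to\frac12\big(\mathbf 1_{u>0}-\mu(u>0)\big)\qquad\text{in } L^2(\mu).
\]
The limit is nonzero and has positive covariance with $u$. So there are $c_1,\lambda_0>0$
such that, for $\lambda\le\lambda_0$,
\[
\log\mu(r_1^2)\ge c_1\lambda^2,\qquad \mu^\lambda(u)-\mu(u)\ge c_1\lambda .
\]

For (i), take $f=\prod_{v\in S}r_1(u_v)$. Then
$\mathcal E(f)^2=\Var_\pi f=\mu(r_1^2)^{|S|}-1$.

For (ii) and (iii), note that $\Var_\mu u\le1$ by (F1). Hence
\[
\mathcal E(z_o)\ge c_1\lambda\,
\frac{\sum_{j=0}^k(b\varrho)^j}{\big(2\sum_{j=0}^k(b\varrho^2)^j\big)^{1/2}} .
\]
This equals $c_1\lambda\sqrt{N/2}$ in case (ii), and it is at least
$c_1\lambda(4/3)^k/\sqrt{18}$ in case (iii).

For (iv), the ratio of the densities of $z_o$ under $\pi^\lambda$ and $\pi$ is
$r_o(t)=\pi(e^\delta\mid z_o=t)/\pi(e^\delta)$. Under the Gaussian measure proportional to
$e^{-F}$, we have $\Cov(u_v,z_o)=\varrho^{|v|}>0$. So under that measure, given $z_o=t$, the
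vector $u$ has the law of $ta+Y$. Here all $a_v>0$, and $Y$ is a Gaussian vector whose law
does not depend on $t$. Regarding $g$ and $\delta$ as functions of $u$, we obtain
\[
\pi(e^\delta\mid z_o=t)=\frac{\E[e^{\delta(ta+Y)}\omega_t]}{\E[\omega_t]},\qquad
\omega_t=e^{g(ta)-g(ta+Y)}\in\big[e^{-\|Y\|_1},e^{\|Y\|_1}\big].
\]
The bounded quantity $\delta(ta+Y)$ tends to $N\lambda/2$ as $t\to+\infty$, and to $0$ as
$t\to-\infty$. By dominated convergence, $r_o(+\infty)/r_o(-\infty)=e^{N\lambda/2}$.

The supremum in (iv) equals $\gamma=\|r_o-1\|_\infty$. Either $\gamma\ge1$, or
$(1+\gamma)/(1-\gamma)\ge e^{N\lambda/2}$. In both cases
$\gamma\ge\tanh(N\lambda/4)$.\qed

\end{document}
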